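\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\renewcommand\thecondition{C\arabic{condition}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\Var{\mathrm{Var}}
\def\tr{\operatorname{tr}}
\def\R{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Fully Efficient Distributed Inference for\\ Degenerate Kernel Statistics: the $N^{4/3}$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging a degenerate U-statistic over $K$ data blocks divides its cost by $K$ but multiplies its variance by $K$. This paper determines how much computation full-sample accuracy really requires when the kernel is positive semidefinite, as it is for the maximum mean discrepancy (MMD), the energy distance and the kernel Stein discrepancy. We construct an unbiased distributed statistic that has the limit distribution of the complete U-statistic, degenerate or not, under any computing budget of larger order than $N^{4/3}$. Nothing is assumed about the dimension, the smoothness, the spectral decay or the number of blocks. A bootstrap version gives a two-sample test with finite-sample level and minimax MMD separation in time $O(N^{4/3})$ for every bounded kernel. The exponent is optimal: every adaptive procedure based on kernel evaluations needs order $(N/\log N)^{4/3}$ of them, even for testing. When the eigenvalues decay like $j^{-a}$, the optimal exponent is $\max\{1,4/(2a+1)\}$.
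\end{abstract}

\noindent{\it Keywords:} Degenerate U-statistics, distributed statistics, kernel tests, massive data, multilevel Monte Carlo, query complexity

\section{Introduction}

Many nonparametric tests of fit, homogeneity and independence average a kernel over all pairs of $N$ observations. For massive data, possibly held at many sites, the $N^2$ evaluations are unaffordable. These statistics are also unusually hard to approximate. They are degenerate under the null hypothesis, so they fluctuate on the scale $N^{-1}$ instead of $N^{-1/2}$, and any larger approximation error costs power.

Two kinds of remedies have been studied. The first uses fewer pairs. It includes incomplete U-statistics (Blom, 1976; Janson, 1984; Schrab et al., 2022) and split-and-conquer (SaC) averages over $K$ blocks (Lin and Xi, 2010; Zaremba et al., 2013). Chen and Peng (2018) showed that SaC can preserve the efficiency of a non-degenerate symmetric statistic, whereas in the degenerate case it inflates the variance by the factor $K$. With $Q$ evaluations these methods have variance of order at least $Q^{-1}$, so they need quadratic time to match the complete statistic. Chen and Peng left open the problem of minimizing the computing time subject to a prescribed statistical efficiency.

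The second kind exploits additional structure. Kernel thinning gives near-linear time under conditions on the tails, the kernel or its spectrum (Domingo-Enrich et al., 2023; Carrell et al., 2025). The guarantees for Nystr\"om tests use at least about $N^{1/a}$ landmarks, hence $N^{1+1/a}$ evaluations, when the eigenvalues decay like $j^{-a}$ (Chatalic et al., 2025; Kalinke et al., 2026). This is again quadratic for a general bounded kernel, where $a=1$. For Euclidean data there are subquadratic tests based on random Fourier features (Choi and Kim, 2024) and on fast triangular kernel sums (Choi et al., 2026). The kernel sum algorithm of Backurs et al. (2021) controls the relative error of a sum of nonnegative terms, while a degenerate statistic is the result of cancellation. To our knowledge, no exponent below $2$ was known for general bounded kernels, and no superlinear lower bound was known for arbitrary procedures.

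In this paper we solve the problem for positive semidefinite kernels, up to logarithmic factors. In the degenerate case the minimax mean square error with $Q\le N^{4/3}$ evaluations is $Q^{-3/2}$, rather than $Q^{-1}$. Full-sample accuracy is therefore reached at $Q\approx N^{4/3}$. At that budget SaC has a variance that is too large by a factor of order $N^{2/3}$. Our statistic runs in time proportional to its number of evaluations, and its distribution does not depend on how the data are divided among sites. We also find the optimal exponent under each polynomial rate of spectral decay. In particular, a near-linear number of evaluations suffices exactly when $a\ge3/2$.

The construction combines the randomized Kaczmarz iteration (Strohmer and Vershynin, 2009), analyzed by the telescoping argument of online least squares (Cesa-Bianchi et al., 1996), with multilevel Monte Carlo (Heinrich, 2001; Giles, 2008). The idea of removing a low-rank part before sampling is also the basis of the trace estimator of Meyer et al. (2021). The lower bound is the harder part. Lower bounds on kernel evaluations are known for regression and clustering (Fernandez et al., 2019), and Wishart matrices have been studied under matrix-vector queries (Braverman et al., 2020) and on fixed sets of entries (Brennan et al., 2021). We need to handle exact entries of a Gram matrix that are chosen adaptively, and we do so by a transport argument.

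Section 2 describes the statistics under study. Section 3 defines the new distributed statistic and bounds its variance. Section 4 treats the computing cost and the lower bounds. Limit distributions are given in Section 5 and the bootstrap in Section 6. All proofs, and an application to the distance covariance, are in the supplementary material.

\section{Symmetric statistics}

Let $\mathfrak X_N=\{X_1,\ldots,X_N\}$, $N\ge3$, be an independent sample from $F$. We consider $\theta=\E h(X_1,X_2)$ and
$$U_N=\{N(N-1)\}^{-1}\sum_{i\ne j}h(X_i,X_j).$$

\begin{condition}\label{C1}
$h(x,y)=\ip{\phi(x)}{\phi(y)}$ for a measurable map $\phi$ into a separable real Hilbert space, and $\kappa=\E h(X_1,X_1)<\infty$.
\end{condition}

The map $\phi$ is used only in the analysis. We call $h$ \emph{bounded} if $h(x,x)\le1$ for all $x$. With $\mu=\E\phi(X_1)$ we have $\theta=\|\mu\|^2$. In the notation of Chen and Peng (2018), the linear and quadratic components of $U_N$ are $\alpha(x)=2\ip{\phi(x)-\mu}{\mu}$ and $\beta(x,y)=2\ip{\phi(x)-\mu}{\phi(y)-\mu}$. Their variances satisfy
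\begin{equation}\label{varU}
\Var(U_N)=\frac{\sigma_\alpha^2}{N}+\frac{\sigma_\beta^2}{2N(N-1)},\qquad \sigma_\alpha^2\le4\kappa\theta,\qquad\sigma_\beta^2\le4\kappa^2 .
\end{equation}
The statistic is degenerate if $\sigma_\alpha^2=0$, which is always so when $\theta=0$.

The main example is the two-sample problem (Gretton et al., 2012). Let $k$ be a positive semidefinite kernel, let $X=(Y,Z)$ with $Y$ and $Z$ independent, and put $\phi(X)=\{k(Y,\cdot)-k(Z,\cdot)\}/2$. Then $\theta=\mathrm{MMD}^2/4$, and one value of $h$ costs four values of $k$. When $Y$ and $Z$ have the same law, $\phi(X)$ is \emph{symmetric}, meaning that it has the law of $-\phi(X)$. The energy distance is a special case (Sejdinovic et al., 2013). Stein kernels and Cram\'er--von Mises kernels are positive semidefinite as well.

\section{Multilevel distributed statistics}

Write $\phi_i=\phi(X_i)$, $h_{ij}=h(X_i,X_j)$ and
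$$\bar\phi=N^{-1}\sum_i\phi_i,\qquad\hat\kappa=N^{-1}\sum_ih_{ii},\qquad\hat\Sigma=N^{-1}\sum_i(\phi_i-\bar\phi)\otimes(\phi_i-\bar\phi).$$
Since $U_N=(N\|\bar\phi\|^2-\hat\kappa)/(N-1)$, it is enough to approximate $\|\bar\phi\|^2$. If $\hat\kappa=0$ we return zero. Otherwise fix an integer $1\le L\le N$, and set
$$L_l=2^lL,\qquad M_l=\lceil2^{-l/2}N\rceil,\qquad J=\min\{l\ge0:L_l\ge2^{-l/2}N\}.$$

\textbf{Step 1}. For $1\le t<2L_J$, independently draw a landmark pair $(i,j)$ with probability $(h_{ii}+h_{jj})/(2N^2\hat\kappa)$, and put $\psi_t=(\phi_i-\phi_j)/\{2(h_{ii}+h_{jj})\}^{1/2}$. Define the operators
$$R_0=I,\qquad R_t=(I-\psi_t\otimes\psi_t)R_{t-1},\qquad S_l=L_l^{-1}\sum_{t=L_l}^{2L_l-1}R_t\quad(0\le l\le J),\qquad S_{J+1}=0.$$

\textbf{Step 2}. For $0\le l\le J$, let $m_l$ and $m_l'$ each be the mean of $M_l$ uniform draws with replacement from $\phi_1,\ldots,\phi_N$. All draws are independent.

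\textbf{Step 3}. Compute
\begin{equation}\label{def}
\hat V=\ip{\bar\phi}{(I-S_0)\bar\phi}+\sum_{l=0}^J\ip{m_l}{(S_l-S_{l+1})m_l'},\qquad T_{N,L}=\frac{N\hat V-\hat\kappa}{N-1}.
\end{equation}

The first term uses every observation but few landmarks. Each later term uses twice as many landmarks as the one before. What it has to estimate is smaller, so fewer observations suffice. The process stops when the two numbers meet.

Let $\E^*$ and $\Var^*$ refer to the random draws with the data held fixed. Let $V^\circ\le\|\bar\phi\|^2$ be the squared norm of the projection of $\bar\phi$ on the span of the differences $\phi_i-\phi_j$.

\begin{theorem}\label{thm:var}
For arbitrary vectors $\phi_1,\ldots,\phi_N$ we have $\E^*T_{N,L}=U_N$ and
\begin{equation}\label{condvar}
\Var^*(T_{N,L})\le\frac{6\hat\kappa(\hat\kappa+2NV^\circ)}{L(N-1)^2}.
\end{equation}
Hence $T_{N,L}$ is unbiased for $\theta$ under Condition \ref{C1}. If $h$ is bounded, then
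\begin{equation}\label{mse}
\Var(T_{N,L})\le\Var(U_N)+\frac{18+12N\theta\,\mathbf 1\{\sigma_\alpha^2>0\}}{L(N-1)^2}.
\end{equation}
\end{theorem}

For a fixed bounded kernel and a fixed $F$ with $\Var(U_N)>0$, the variance inflation is thus $1+O(L^{-1})$, whether or not $U_N$ is degenerate.

\section{Computing issues and selection of $L$}

Suppose that the data are divided in any manner among any number $K$ of sites. Put $q=L^{1/3}N^{2/3}$.

\begin{proposition}\label{prop:cost}
$T_{N,L}$ can be computed with $O(q^2)=O(L^{2/3}N^{4/3})$ kernel evaluations and arithmetic operations in total. It needs a constant number of communication rounds, in which $O(q)$ observations are broadcast and each site exchanges $O(q)$ numbers with a coordinator.
\end{proposition}

The choice $L=1$ already gives the full-sample rate. For a bounded degenerate kernel, $L=\lceil72\epsilon^{-2}\rceil\le N$ keeps the added variance below $\epsilon^2N^{-2}$, at cost $O\{(N/\epsilon)^{4/3}\}$ for $\epsilon\le1$.

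We next show that the exponent cannot be lowered. A \emph{$Q$-evaluation procedure} learns about the data only through at most $Q$ kernel values at pairs of observations. It may be randomized, may choose each pair after seeing the earlier values exactly, and has unlimited time and communication. This covers SaC, incomplete U-statistics, Nystr\"om methods with landmarks from the data, and thinning with the kernel itself. Let $\mathcal D$ be the class of pairs $(h,F)$ that satisfy Condition \ref{C1} with $h$ bounded and $\sigma_\alpha^2=0$. The \emph{risk} of a test is the sum of its worst-case type I and type II error probabilities.

\begin{theorem}\label{thm:low}
There are absolute constants $c,C,Q_0>0$ such that the following hold for all $Q\ge Q_0$ and all $N$, with $\delta_Q=cQ^{-3/4}/\log Q$.

(i) Within $\mathcal D$, every $Q$-evaluation test of ``$\phi(X)$ is symmetric'' against $\theta=\delta_Q$ has risk at least $0.9$.

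(ii) In the two-sample problem with bounded $k$, every test of equal laws against $\mathrm{MMD}^2\ge\delta_Q$ that uses $Q$ values of $k$ on the pooled sample has risk at least $0.9$.

(iii) With the infimum taken over $Q$-evaluation estimators,
$$\inf_{\hat\theta}\sup_{\mathcal D}\E(\hat\theta-\theta)^2\ \ge\ \frac{c^2}{10\,Q^{3/2}\log^2Q}.$$
If $Q\le N^{4/3}$, the left side is at most $CQ^{-3/2}$.

The lower bounds hold already for the Euclidean inner product on a unit ball of dimension $O(Q^{1/2}\log Q)$.
\end{theorem}

Thus order $(N/\log N)^{4/3}$ evaluations are needed to reach the mean square error $O(N^{-2})$ of $U_N$, and also to detect $\theta$ of order $N^{-1}$. Additional observations do not help.

Spectral decay lowers the cost. Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $\Sigma=\E\{\phi(X_1)\otimes\phi(X_1)\}$. The nonzero ones are those of the integral operator of $h$.

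\begin{condition}\label{C2}
For some $a\ge1$, $\sum_{j\ge k}\nu_j\le k^{1-a}$ for all $k\ge1$.
\end{condition}

For $a=1$ this says only that $\kappa\le1$. For $a>1$ it is, after rescaling $h$, the usual condition $\nu_j=O(j^{-a})$.

\begin{theorem}\label{thm:decay}
Let $\gamma=\max\{1,4/(2a+1)\}$.

(i) There is a statistic $\tilde T_N$ with $\E^*\tilde T_N=U_N$, using $O(N^\gamma\log^5N)$ kernel evaluations in expectation, such that under Conditions \ref{C1} and \ref{C2},
$$\E|\tilde T_N-U_N|\le C_a(\log N)^{-1/2}\{N^{-1}+(\theta/N)^{1/2}\}.$$

(ii) Fix $A>0$. Suppose a $Q$-evaluation test of $\theta=0$ against $\theta\ge A/N$ has risk below $0.9$ over the bounded kernels and laws satisfying Conditions \ref{C1} and \ref{C2}. Then, for large $N$,
$$Q\ge c_{a,A}\max\{N,\ (N/\log^aN)^{4/(2a+1)}\}.$$
\end{theorem}

By \eqref{varU} and Markov's inequality, comparing $\tilde T_N$ with $A/(2N)$ gives a test with small risk when $A$ is large. Stopping it at a large multiple of its expected cost changes the risk little. So (i) and (ii) match up to logarithms. At $a=3/2$, for instance, the count is near-linear, compared with $N^{5/3}$ for the Nystr\"om guarantees. Unlike Proposition \ref{prop:cost}, part (i) bounds kernel evaluations only and not arithmetic.

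\section{Asymptotic distribution of $T_{N,L}$}

\begin{theorem}\label{thm:lim}
Assume Condition \ref{C1}, and let $L\to\infty$ at any rate as $N\to\infty$.

(i) If $\sigma_\alpha^2>0$, then $T_{N,L}-U_N=o_p(N^{-1/2})$ and $N^{1/2}\sigma_\alpha^{-1}(T_{N,L}-\theta)\xrightarrow{d}\mathcal N(0,1)$.

(ii) If $\sigma_\alpha^2=0$, then $T_{N,L}-U_N=o_p(N^{-1})$ and
$$2N(T_{N,L}-\theta)\xrightarrow{d}\sum_{\ell\ge1}\lambda_\ell(\chi^2_{1\ell}-1),$$
where the $\lambda_\ell$ are the eigenvalues of $\beta$ and the $\chi^2_{1\ell}$ are independent $\chi_1^2$ variables.

(iii) If $(h,F)$ varies with $N$ while $\kappa$ and $N\theta$ stay bounded, then $T_{N,L}-U_N=o_p(N^{-1})$.
\end{theorem}

There is no restriction on $K$. By comparison, the degenerate SaC statistic fluctuates on the scale $K^{1/2}N^{-1}$ (Chen and Peng, 2018). Part (iii) covers local alternatives and growing dimension.

\section{Bootstrap procedures}

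We use the wild bootstrap (Dehling and Mikosch, 1994; Fromont et al., 2012). For $b=1,\ldots,B$, each site attaches independent uniform signs $e_i^b$ to its observations. Let $T^{*b}$ be the statistic \eqref{def} for the vectors $e_i^b\phi_i$, computed with fresh random draws, and let $U^{*b}$ be the complete U-statistic of these vectors. At level $\tau$, with $B+1\ge1/\tau$, we reject if
$$1+\#\{b:T^{*b}\ge T_{N,L}\}\le\tau(B+1).$$

\begin{theorem}\label{thm:boot}
Assume Condition \ref{C1}.

(i) If $\phi(X)$ is symmetric, the rejection probability is at most $\tau$ for all $N$ and $L$.

(ii) If $h$ is bounded and $\theta>0$, then for every $L$ the probability of not rejecting is at most $208(N\theta)^{-1}+304(B+1)(N\theta)^{-2}$.

(iii) In the setting of Theorem \ref{thm:lim}(iii), with $B$ fixed, the vectors $N(T_{N,L},T^{*1},\ldots,T^{*B})$ and $N(U_N,U^{*1},\ldots,U^{*B})$ differ by $o_p(1)$.
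\end{theorem}

With $L=1$ and fixed error probabilities, the two-sample test runs in time $O(N^{4/3})$ and detects $\mathrm{MMD}\ge CN^{-1/2}$ for every bounded kernel and every pair of laws. This is the minimax separation without computing constraints (Kim and Schrab, 2023). By (iii), letting $L$ diverge also recovers the limiting local power of the complete bootstrap test, whenever the second vector has a limit law without ties.

\section{Conclusion}

For positive semidefinite kernels, the loss of efficiency in the degenerate case comes from block averaging and can be avoided with distributed data. Full-sample accuracy costs $N^{4/3}$ kernel evaluations in general, and $N^{\max\{1,4/(2a+1)\}}$ under polynomial spectral decay, for estimation and testing alike.

Some questions remain. Our general upper and lower bounds differ by a factor $(\log N)^{4/3}$. The lower bounds concern access through kernel values, so they do not exclude faster algorithms that use the formula of a particular kernel. Apart from the distance covariance, we have not treated kernels of higher degree. The results are theoretical, and we have not studied numerical performance.

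\appendix
\section*{\centering Supplementary material}

\section{Proofs}

We begin with two published facts and three lemmas. Below, $C$ denotes absolute constants, $\|\cdot\|_F$ is the Frobenius (Hilbert--Schmidt) norm, and $\|\cdot\|_\infty$ is the largest absolute entry.

\medskip\noindent
(F1) For an $m\times d$ standard Gaussian matrix with $m\le d$, each of the events $\{\sigma_{\min}\le\sqrt d-\sqrt m-t\}$ and $\{\sigma_{\max}\ge\sqrt d+\sqrt m+t\}$ has probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001).

\medskip\noindent
(F2) Grothendieck's inequality (see Pisier, 2012): for a real matrix $\Lambda$ and vectors $y_i,y_j'$ of norm at most one, $|\sum\Lambda_{ij}\ip{y_i}{y_j'}|\le2\max|\sum\Lambda_{ij}\sigma_i\sigma_j'|$, the maximum being over signs $\sigma_i,\sigma_j'$.

\begin{lemma}\label{lem:energy}
Let $\Delta_l=S_l-S_{l+1}$. For each fixed vector $v$,
$$\sum_{l=0}^JL_l\,\E^*\|\hat\Sigma^{1/2}\Delta_lv\|^2\le6\hat\kappa\|v\|^2.$$
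The same bound holds for the adjoints $\Delta_l^T$.
\end{lemma}

\begin{proof}
We have $\|\psi_t\|\le1$ and
$$\E^*(\psi_t\otimes\psi_t)=(4N^2\hat\kappa)^{-1}\sum_{i,j}(\phi_i-\phi_j)\otimes(\phi_i-\phi_j)=\hat\Sigma/(2\hat\kappa).$$
Moreover,
$$\|R_tv\|^2-\|R_{t+1}v\|^2=(2-\|\psi_{t+1}\|^2)\ip{\psi_{t+1}}{R_tv}^2\ge\ip{\psi_{t+1}}{R_tv}^2.$$
Continue the landmark sequence indefinitely, take expectations and sum. This gives $\sum_{t\ge0}\E^*\|\hat\Sigma^{1/2}R_tv\|^2\le2\hat\kappa\|v\|^2$. Let $w_l$ be the part of this sum over $L_l\le t<2L_l$. By convexity, $\E^*\|\hat\Sigma^{1/2}S_lv\|^2\le w_l/L_l$. Hence $L_l\E^*\|\hat\Sigma^{1/2}\Delta_lv\|^2\le2w_l+w_{l+1}$, and summing proves the bound. Reversing the order of the landmarks shows that $R_t^T$ has the law of $R_t$ for each $t$. So the numbers $w_l$ are the same for the adjoints, and the same argument applies.
\end{proof}

The next lemma is the dual form of the $\ell_1$ isometry property of expanders (Berinde et al., 2008). Let $u_1,\ldots,u_n\in\{0,1\}^d$ each have $r$ ones, and let $\Gamma(S)$ be the union of the supports of $u_i$, $i\in S$.

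\begin{lemma}\label{lem:interp}
Let $\mathcal A\subset\{1,\ldots,d\}$, and suppose $|\Gamma(S')\cap\mathcal A|\ge3r|S'|/4$ for all $S'\subset S$. For every $b\in\R^S$ there is a vector $z$, supported on $\Gamma(S)\cap\mathcal A$, with $\ip{u_i}{z}=b_i$ for $i\in S$ and $\|z\|_\infty\le2\|b\|_\infty/r$.
\end{lemma}

\begin{proof}
Given $y\in\R^S$, order $S$ by decreasing $|y_i|$. Let $f_i$ count the coordinates in $\mathcal A$ that are first covered by $u_i$. The triangle inequality in each coordinate gives
$$\Big\|\Big(\sum_iy_iu_i\Big)_{\mathcal A}\Big\|_1\ge\sum_i|y_i|(2f_i-r).$$
The first $m$ of the $f_i$ sum to at least $3rm/4$. By summation by parts, the right side is at least $r\|y\|_1/2$. So the functional $(\sum y_iu_i)_{\mathcal A}\mapsto\sum y_ib_i$ is well defined and has norm at most $2\|b\|_\infty/r$ with respect to $\ell_1$. A Hahn--Banach extension to $\R^{\Gamma(S)\cap\mathcal A}$ is the required $z$.
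\end{proof}

\begin{lemma}\label{lem:pinv}
Let $X$ and $\tilde X$ be $m\times d$ matrices, $m\le d$, whose singular values are all at least $\sqrt d/2$. Fix $b\in\R^m$ and put $v(X)=X^+b$, where $X^+=X^T(XX^T)^{-1}$. Then
$$\|v(X)\|^2\le4\|b\|^2/d,\qquad\|v(\tilde X)-v(X)\|\le8\|b\|\,\|\tilde X-X\|_F/d,$$
and the Jacobian matrix of $v$ at $X$ has squared Frobenius norm at most $8\|v(X)\|^2$.
\end{lemma}

\begin{proof}
The first bound is immediate. With $Y=\tilde X-X$, direct expansion gives the identity of Wedin (1973),
$$\tilde X^+-X^+=-\tilde X^+YX^++(I-\tilde X^+\tilde X)Y^T(XX^T)^{-1},$$
which yields the second bound. It also shows that the derivative in the direction $Y$ is $-X^+Yv+(I-X^+X)Y^T(XX^T)^{-1}b$. These two terms are orthogonal. Summing their squared norms over the matrix units $Y$ gives
$$\|X^+\|_F^2\|v\|^2+(d-m)\|(XX^T)^{-1}b\|^2\le(4m/d)\|v\|^2+4\|v\|^2.\qedhere$$
\end{proof}

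\subsection{Proof of Theorem \ref{thm:var}}

Given the landmarks, the $l$-th summand in \eqref{def} has mean $\ip{\bar\phi}{\Delta_l\bar\phi}$. The means telescope, so $\hat V$ has conditional mean $\|\bar\phi\|^2$ for every choice of landmarks. The summands are conditionally independent, and $m_l,m_l'$ are independent with covariance $\hat\Sigma/M_l$. Therefore
$$\Var^*(\hat V)=\sum_{l=0}^J\E^*\left\{\frac{\|\hat\Sigma^{1/2}\Delta_l\bar\phi\|^2+\|\hat\Sigma^{1/2}\Delta_l^T\bar\phi\|^2}{M_l}+\frac{\|\hat\Sigma^{1/2}\Delta_l\hat\Sigma^{1/2}\|_F^2}{M_l^2}\right\}.$$
A vector orthogonal to all $\phi_i-\phi_j$ is fixed by $R_t$ and $R_t^T$ and is annihilated by $\hat\Sigma^{1/2}$. So $\bar\phi$ may be replaced here by its projection, whose squared norm is $V^\circ$. We have $M_l^{-1}\le L_l/(LN)$ and $M_l^{-2}\le L_l/(LN^2)$. Apply Lemma \ref{lem:energy} to that projection, and to the images under $\hat\Sigma^{1/2}$ of an orthonormal basis. Since $\tr\hat\Sigma\le\hat\kappa$, we obtain
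$$\Var^*(\hat V)\le\frac{12\hat\kappa V^\circ}{LN}+\frac{6\hat\kappa^2}{LN^2},$$
which is \eqref{condvar}.

In general $\E V^\circ\le\E\|\bar\phi\|^2\le\theta+\kappa/N$. If $\sigma_\alpha^2=0$, then $\ip{\phi_i-\phi_j}{\mu}=0$ almost surely, and so $V^\circ\le\|\bar\phi-\mu\|^2$. Thus
\begin{equation}\label{Vcirc}
\E V^\circ\le\theta\,\mathbf 1\{\sigma_\alpha^2>0\}+\kappa/N.
\end{equation}
Now \eqref{mse} follows from $\Var(T_{N,L})=\Var(U_N)+\E\Var^*(T_{N,L})$. \qed

\subsection{Proof of Proposition \ref{prop:cost}}

By the definition of $J$, $M_J\le L_J<2q$. For vectors $m$ and $m'$,
$$\ip{m}{R_tm'}=\ip{m}{m'}-\sum_{s\le t}c_s\ip{\psi_s}{m},\qquad\text{where}\quad c_s=\ip{\psi_s}{m'}-\sum_{s'<s}c_{s'}\ip{\psi_s}{\psi_{s'}}.$$
The term $\ip{m}{m'}$ cancels everywhere in \eqref{def} except at $l=J$, where it costs $M_J^2$ evaluations. Level $l$ involves fewer than $4L_l$ landmarks, so it costs $O(L_lM_l+L_l^2)$. These costs grow geometrically and sum to $O(q^2)$. The first term of \eqref{def} and the diagonal cost $O(NL)=O(q^2)$.

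Each site first reports its size and its sum of $h_{ii}$, which lets the coordinator allocate the draws among the sites. The landmarks and the observations in $m_J'$ are then broadcast. The quantities $\ip{\psi_s}{\bar\phi}$, $\ip{\psi_s}{m_l}$, $\ip{\psi_s}{m_l'}$ and $\ip{m_J}{m_J'}$ are sums of local contributions, and $O(\sum_lL_l)=O(q)$ of them are needed. \qed

\subsection{Proof of Theorem \ref{thm:low}}

Limits in this proof are taken as $Q\to\infty$, uniformly over procedures. Put
$$n=4Q,\quad D=\lceil Q^{1/2}\rceil,\quad r=\lceil2\log_2n\rceil,\quad d=C_0rD,\quad\varepsilon=c_0Q^{-3/4}/\log Q,$$
where $C_0=17\cdot2^{16}$ and $c_0$ is a small constant. Then $\eta:=\varepsilon^2dQ\log Q\le Cc_0^2$ and $\varepsilon D\to0$.

Take the following independent random objects. The vectors $x_1,\ldots,x_n$ are standard Gaussian in $\R^d$. Split the $d$ coordinates into $r$ equal groups; each $u_i\in\{0,1\}^d$ has a single one in each group, placed uniformly and independently. Finally, $G$ is a standard Gaussian element of the space of symmetric $d\times d$ matrices with the Frobenius inner product, that is, the symmetric part of a standard Gaussian matrix. Define
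\begin{equation}\label{gram}
g_{ij}=\frac{\ip{x_i}{x_j}}{d}+\frac{u_i^T(3I+G/\sqrt d)u_j}{r}.
\end{equation}

\begin{proposition}\label{prop:core}
Fix signs $s_1,\ldots,s_n$. Consider any test that adaptively reads at most $Q$ entries of the matrix $(g_{ij}+ts_is_j)$. If $c_0$ is small and $Q$ is large, its rejection probabilities at $t=0$ and $t=2\varepsilon$ differ by at most $1/20$.
\end{proposition}

\begin{proof}
After subtracting $\varepsilon s_is_j$ from each answer, we may compare $t=-\varepsilon$ with $t=\varepsilon$. By conditioning on its internal randomness we may take the test to be deterministic. We will move $\omega=(x,G)$ in two directions so that the answers at $t=\pm\varepsilon$ reproduce those at $t=0$. The first-order changes in the log density then cancel between the two moves, and we bound the second-order changes.

\medskip
\emph{Step 1: two regularity properties.} With probability $1-o(1)$,
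\begin{equation}\label{expand}
|\Gamma(S)|\ge7r|S|/8\qquad\text{whenever }|S|\le17D.
\end{equation}
Indeed, let $|S|=k\le17D$ and expose the $rk$ ones successively. Each repeats an earlier position with probability at most $17/C_0=2^{-16}$. So at least $rk/8$ repeats occur with probability at most $2^{rk}2^{-2rk}\le n^{-2k}$, and there are at most $n^k$ sets. From now on we fix $u_1,\ldots,u_n$ satisfying \eqref{expand}.

Let $\mathcal G$ be the open set of $x$ such that every matrix whose rows are at most $D$ distinct members of $x_1,\ldots,x_n$ has smallest singular value above $\sqrt d/2$. By (F1), $\P(x\notin\mathcal G)\le(n+1)^De^{-d/32}=o(1)$.

\medskip
\emph{Step 2: heavy and light indices.} Fix a set $E$ of at most $Q$ unordered pairs, with loops allowed. Let $E_i=\{j:ij\in E\}$ and $n_i=|E_i|$, so that $\sum n_i\le2Q$. The \emph{load} of a coordinate $\ell$ is $\sum_in_iu_{i\ell}$. Let $O$ be the set of coordinates with load above $D$. The loads sum to at most $2rQ$, so $|O|\le2rD$.

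We use a closure argument familiar from proof complexity (Alekhnovich et al., 2005). Let $H$ be a largest set of indices with
$$|H|\le17D,\qquad|\Gamma(H)\setminus O|\le3r|H|/4,$$
chosen by a fixed rule that depends only on $O$. By \eqref{expand}, $|H|\le8|O|/r\le16D$. Call the indices in $H$ \emph{heavy} and the others \emph{light}. Let $\mathcal A$ be the complement of $O\cup\Gamma(H)$. If $S$ is a nonempty set of at most $D$ light indices, maximality gives $|\Gamma(S\cup H)\setminus O|>3r(|S|+|H|)/4$. Hence
\begin{equation}\label{resid}
|\Gamma(S)\cap\mathcal A|\ge3r|S|/4\qquad\text{for every set $S$ of at most $D$ light indices.}
\end{equation}
In particular, a light $u_i$ covers a coordinate outside $O$, so $n_i\le D$ for every light $i$.

\medskip
\emph{Step 3: changing the light entries through $G$.} Let $\mathcal L$ be the space of symmetric matrices supported on $\mathcal A\times\mathcal A$. Adding a member of $\mathcal L$ to $G$ does not affect $g_{ij}$ if $i$ or $j$ is heavy. For a symmetric $n\times n$ matrix $W$, let $\Psi_E(W)$ be the element $\Psi\in\mathcal L$ of least norm such that
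\begin{equation}\label{constr}
u_i^T\Psi u_j=r\sqrt d\,W_{ij}\qquad\text{for all $ij\in E$ with $i,j$ light.}
\end{equation}
We claim that it always exists, so that $\Psi_E$ is a linear map, and that
\begin{equation}\label{psi}
\|\Psi_E(W)\|_F^2\le32\,dQ\|W\|_\infty^2.
\end{equation}

For each light $j$, Lemma \ref{lem:interp} and \eqref{resid} give a vector $y^j$ supported on $\mathcal A$ with $\ip{u_i}{y^j}=r\sqrt d\,W_{ij}$ for $i\in E_j\setminus H$, and $\|y^j\|_\infty\le2\sqrt d\|W\|_\infty$. For $\ell\in\mathcal A$, let $S_{(\ell)}$ be the union of the sets $E_i\setminus H$ over light $i$ with $u_{i\ell}=1$. Its size is at most the load of $\ell$, hence at most $D$. Applying the lemma again gives a vector $z^\ell$ supported on $\Gamma(S_{(\ell)})\cap\mathcal A$ with $\ip{u_j}{z^\ell}=y^j_\ell$ for $j\in S_{(\ell)}$, and $\|z^\ell\|_\infty\le4\sqrt d\|W\|_\infty/r$.

The matrix with rows $z^\ell$ for $\ell\in\mathcal A$, and zero rows elsewhere, satisfies \eqref{constr} for both orders of $i$ and $j$. It has at most $r\sum_\ell|S_{(\ell)}|\le2r^2Q$ nonzero entries. Its symmetric part therefore proves the claim.

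\medskip
\emph{Step 4: a bound that survives adaptivity.} Now let $E=E(\omega)$ be the set of pairs that the test reads when $t=0$. Write $\sigma\odot\sigma'=(\sigma\sigma'^T+\sigma'\sigma^T)/2$. We claim that with probability $1-o(1)$, for all $\sigma,\sigma'\in\{0,\pm1\}^n$,
\begin{equation}\label{mart}
|\ip{G}{\Psi_E(\sigma\odot\sigma')}|^2\le64\,dQ\{d+(\|\sigma\|_1+\|\sigma'\|_1)\log(8n)\}.
\end{equation}

Fix $\sigma,\sigma'$ and an arbitrary candidate $O\subset\{1,\ldots,d\}$. The candidate determines $H$, $\mathcal A$ and $\mathcal L$. Condition on $x$ and on the component of $G$ orthogonal to $\mathcal L$. The $k$-th query $ij$ then reveals exactly $\ip{G}{w_k}$, where $w_k$ is the projection of $u_i\odot u_j$ on $\mathcal L$ and is determined by the earlier answers. Given those answers, the component of $G$ in the part of $\mathcal L$ orthogonal to $w_1,\ldots,w_{k-1}$ is still standard Gaussian.

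Let $\Psi_k\in\mathcal L$ be the least-norm solution of \eqref{constr} for $W=\sigma\odot\sigma'$ and the first $k$ queries, with $\Psi_0=0$. Stop just before the first $k$ for which there is no solution or $\|\Psi_k\|_F^2>32dQ$. Both $\Psi_k$ and this decision are determined before the $k$-th answer. The increment $\Psi_k-\Psi_{k-1}$ lies in the span of $w_1,\ldots,w_k$ and is orthogonal to $w_1,\ldots,w_{k-1}$. So the stopped sequence $\ip{G}{\Psi_k}$ is a martingale with conditionally Gaussian increments, whose conditional variances sum to at most $32dQ$. By the exponential supermartingale bound, its final absolute value exceeds $y$ with probability at most $2\exp\{-y^2/(64dQ)\}$.

There are $2^d$ candidates $O$, and at most $(4n)^m$ pairs with $\|\sigma\|_1+\|\sigma'\|_1=m$. At the thresholds in \eqref{mart}, the total failure probability is at most $2(2/e)^d\sum_m2^{-m}=o(1)$. For the candidate that equals the true $O$ of $E(\omega)$, the bound \eqref{psi} shows that the sequence is never stopped, so its final value is $\ip{G}{\Psi_E(\sigma\odot\sigma')}$. This proves the claim.

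Let $\Omega$ be the event that $x\in\mathcal G$ and \eqref{mart} holds. Then $\P(\Omega)=1-o(1)$.

\medskip
\emph{Step 5: the two transports.} Fix $E$ again. By Lemma \ref{lem:interp} and \eqref{expand} there is a vector $z$ supported on $\Gamma(H)$ with $\ip{u_i}{z}=s_i$ for $i\in H$ and $\|z\|_\infty\le2/r$. Put
$$\zeta_i=\ip{u_i}{z},\qquad M=\varepsilon r\sqrt d\,zz^T,\qquad b_{ij}=s_is_j-\zeta_i\zeta_j.$$
Adding $M$ to $G$ adds $\varepsilon\zeta_i\zeta_j$ to $g_{ij}$. We have $\|M\|_F\le64\varepsilon\sqrt d\,D$ and $|b_{ij}|\le5$, and $b_{ij}=0$ when both indices are heavy.

For $x\in\mathcal G$, set $v_i=0$ if $i$ is heavy. If $i$ is light, let $v_i=v_i(x)$ be the least-norm vector such that, for $j\in E_i$,
$$\ip{v_i}{x_j}=\varepsilon d\,b_{ij}\ \ \text{if $j$ is heavy},\qquad\ip{v_i}{x_j}=\varepsilon d\,b_{ij}/2\ \ \text{if $j$ is light}.$$
Then $\ip{v_i}{x_j}+\ip{x_i}{v_j}=\varepsilon d\,b_{ij}$ for all $ij\in E$, including loops. Let $\nabla v$ be the Jacobian matrix of the light components of $v$ with respect to the light components of $x$. Lemma \ref{lem:pinv} gives
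\begin{equation}\label{vb}
\|v_i\|^2\le100\varepsilon^2dn_i,\qquad\|v\|^2\le200\varepsilon^2dQ,\qquad\|\nabla v\|_F^2\le8\|v\|^2<1.
\end{equation}
Put $W_{ij}=\ip{v_i}{v_j}/d$, which vanishes unless both indices are light. Define
$$\Phi_E^\pm(x,G)=\big(x\mp v,\ G\mp M-\Psi_E(W)\big).$$
The quadratic term $W_{ij}$ created by moving $x$ is removed by $\Psi_E(W)$. Therefore
\begin{equation}\label{shift}
g_{ij}(\Phi_E^\pm\omega)\pm\varepsilon s_is_j=g_{ij}(\omega)\qquad\text{for all }ij\in E.
\end{equation}

Each $\Phi_E^\pm$ is injective on $\{x\in\mathcal G\}$. To see this, note that two points with the same image have the same heavy components. For such $x$ and $\tilde x$, Lemma \ref{lem:pinv} gives
$$\|v(\tilde x)-v(x)\|^2\le1600\varepsilon^2D\sum_{i\notin H}\sum_{j\in E_i\setminus H}\|\tilde x_j-x_j\|^2\le(40\varepsilon D)^2\|\tilde x-x\|^2.$$
Since $40\varepsilon D<1$, this forces $\tilde x=x$, and then the matrix components agree as well. The map is smooth. Its Jacobian matrix is block triangular, with determinant $\det(I\mp\nabla v)\ne0$.

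Define $\Phi^\pm(\omega)=\Phi^\pm_{E(\omega)}(\omega)$ for $\omega\in\Omega$. By \eqref{shift} and induction over the queries, the run at $\Phi^\pm(\omega)$ with $t=\pm\varepsilon$ is identical to the run at $\omega$ with $t=0$. It reads the same pairs and reaches the same decision. In particular the image determines $E(\omega)$, so $\Phi^\pm$ is injective on all of $\Omega$.

\medskip
\emph{Step 6: the product of the density ratios.} Let $f$ be the Gaussian density of $\omega$, and put $\rho_\pm=f(\Phi^\pm\omega)|\det(I\mp\nabla v)|/f(\omega)$. By the parallelogram identity, with $\Psi=\Psi_E(W)$,
\begin{equation}\label{prod}
\rho_+\rho_-=|\det\{I-(\nabla v)^2\}|\,\exp\big\{-\|v\|^2-\|M\|_F^2-\|\Psi\|_F^2+2\ip{G}{\Psi}\big\}.
\end{equation}
The squared moduli of the eigenvalues of $\nabla v$ sum to at most $\|\nabla v\|_F^2$. So the determinant factor is at least $1-\|\nabla v\|_F^2\ge1-C\eta$. By \eqref{vb}, $\|W\|_\infty\le100\varepsilon^2D$. Together with \eqref{psi}, this shows that each of the three squared norms in \eqref{prod} is at most $C\eta$.

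It remains to bound $\ip{G}{\Psi}=d^{-1}\sum_{i,j}\Lambda_{ij}\ip{v_i}{v_j}$, where $\Lambda_{ij}=\ip{G}{\Psi_E(e_i\odot e_j)}$ and the $e_i$ are the coordinate vectors. For $1\le2^p\le D$, let $I_p$ be the set of light $i$ with $2^p\le n_i<2^{p+1}$. Then $|I_p|\le2^{1-p}Q$, and also $d\le C2^{-p}Q\log Q$. For $p\le p'$, by (F2), \eqref{mart} and \eqref{vb}, the contribution of $I_p\times I_{p'}$ is at most
$$C\varepsilon^22^{(p+p')/2}\,(dQ\cdot2^{-p}Q\log Q)^{1/2}=C\varepsilon^22^{p'/2}Q(d\log Q)^{1/2}$$
in absolute value. Summing over $p\le p'$ and using symmetry,
$$|\ip{G}{\Psi}|\le C\varepsilon^2Q(dD\log Q)^{1/2}\log Q\le C\eta.$$
Hence $\rho_+\rho_-\ge1-C\eta$ on $\Omega$.

\medskip
\emph{Step 7: conclusion.} Split $\Omega$ into $\Omega_1$ and $\Omega_0$ according to whether the run with $t=0$ rejects or not. Let $p_\pm$ be the rejection probabilities at $t=\pm\varepsilon$. Change variables separately for each of the finitely many sets $E$. Injectivity gives
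$$\E(\rho_\pm\mathbf 1_{\Omega_1})\le p_\pm,\qquad\E(\rho_\pm\mathbf 1_{\Omega_0})\le1-p_\pm.$$
By the Cauchy--Schwarz inequality,
$$(1-C\eta)^{1/2}\P(\Omega)\le(p_+p_-)^{1/2}+\{(1-p_+)(1-p_-)\}^{1/2}\le\{1-(p_+-p_-)^2\}^{1/2}.$$
Thus $|p_+-p_-|\le Cc_0+o(1)$. Averaging over the $u_i$ proves the proposition.
\end{proof}

We now deduce the theorem. Replace $G$ by zero if its operator norm exceeds $3\sqrt d$, and replace $x_i$ by zero if $\|x_i\|^2>2d$. By (F1), the probability that any replacement occurs among $n$ indices is $o(1)$. Put
$$\xi_i=\big(x_i/\sqrt d,\ (3I+G/\sqrt d)^{1/2}u_i/\sqrt r\big)\in\R^{2d}.$$
Given $G$, these vectors are independent and identically distributed with $\|\xi_i\|^2\le8$. When no replacement occurs, their Gram matrix is \eqref{gram}. Thus $G$ indexes a prior on distributions. A procedure touches at most $2Q$ observations in each sample. By exchangeability we may assume that these are among the first $2Q$ of that sample, whatever $N$ is. Take the Euclidean inner product as the kernel, and set $t\in\{0,2\varepsilon\}$ and $\delta_Q=2\varepsilon/9$.

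For (i), let $X_i=(s_i\xi_i,\sqrt t)/3$ with independent uniform signs $s_i$. Given $G$, we have $\|X_i\|\le1$, $\mu=(0,\sqrt t/3)$, $\sigma_\alpha^2=0$ and $\theta=t/9$. At $t=0$ the law of $X_i$ is symmetric. Since $9s_is_jh_{ij}=g_{ij}+ts_is_j$, Proposition \ref{prop:core} applies conditionally on the signs. The two error probabilities, averaged over $G$, sum to at least $0.95-o(1)$.

For (ii), use the observations $(\xi_i,s_i\sqrt t)/3$, with $s_i=1$ in the first sample and $s_i=-1$ in the second. The two laws are equal at $t=0$, and $\mathrm{MMD}^2=4t/9$. The same argument applies.

For (iii), apply (i) to the test that rejects when $\hat\theta>\delta_Q/2$. One of its worst-case errors is at least $0.45$, so the worst-case mean square error is at least $0.45\,\delta_Q^2/4\ge\delta_Q^2/10$. For the upper bound, use $T_{N',1}$ on the first $N'$ observations, where $N'$ is a small multiple of $Q^{3/4}$, and apply \eqref{varU}, \eqref{mse} and Proposition \ref{prop:cost}. \qed

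\subsection{Proof of Theorem \ref{thm:decay}}

(i) We alternate randomly pivoted Cholesky steps (Chen et al., 2025) with random halving. The algorithm keeps vectors $v_1,\ldots,v_N$, initially $\phi_1,\ldots,\phi_N$, and a running total $\mathcal T$, initially zero. Write $s=\sum v_i$ and $\mathcal C=\sum v_i\otimes v_i$. There are two operations.

A \emph{pivot} chooses $i$ with probability $\|v_i\|^2/\tr\mathcal C$, projects all the vectors on the orthogonal complement of $v_i$, and adds the resulting decrease of $\|s\|^2$ to $\mathcal T$. It does nothing if $\mathcal C=0$. The expected decreases of $\tr\mathcal C$ and of $\|s\|^2$ are, respectively,
\begin{equation}\label{pivot}
\tr(\mathcal C^2)/\tr\mathcal C\qquad\text{and}\qquad\ip{s}{\mathcal Cs}/\tr\mathcal C.
\end{equation}

A \emph{halving} subtracts $\tr\mathcal C$ from $\mathcal T$ and multiplies each $v_i$ by $1+e_i$, where the $e_i$ are fresh uniform signs. Indices with $e_i=-1$ are discarded.

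A pivot leaves $\mathcal T+\|s\|^2$ unchanged. A halving changes it by
$$Z=2\sum_ie_i\ip{v_i}{s}+\sum_{i\ne j}e_ie_j\ip{v_i}{v_j},$$
which has conditional mean zero and conditional variance at most $4\ip{s}{\mathcal Cs}+2\tr(\mathcal C^2)$.

Put $\varrho=1/(a-1/2)$, $k_l=\lceil2^{\varrho l}\log^3N\rceil$ and $J'=\lceil(\log_2N)/(1+\varrho)\rceil$. At stage $l=0,\ldots,J'-1$, perform $\lceil ak_l\log k_l\rceil$ pivots, then a further number of pivots drawn uniformly from $\{0,\ldots,k_l-1\}$, then one halving. At the end compute $\|s\|^2$ directly, and set $\tilde T_N=(\mathcal T+\|s\|^2-N\hat\kappa)/\{N(N-1)\}$. With $Z_l$ the change at the halving of stage $l$,
$$\tilde T_N-U_N=\{N(N-1)\}^{-1}\sum_{l<J'}Z_l,$$
and so $\E^*\tilde T_N=U_N$.

If the earlier Cholesky columns are stored, a pivot needs one kernel value per surviving index. The number of survivors at stage $l$ is binomial with mean $2^{-l}N$. The expected cost is therefore at most
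$$C_a\Big\{N\log^4N\sum_{l<J'}2^{(\varrho-1)l}+4^{-J'}N^2+N\Big\}=O(N^\gamma\log^5N),$$
since $2\varrho/(1+\varrho)=4/(2a+1)$.

To bound the error, fix a stage $l$ and write $k=k_l$. Let $\tau_k(\mathcal C)$ be the sum of the eigenvalues of $\mathcal C$ after the first $k$. During this stage, $\mathcal C$ is a compression of $\mathcal C'=\sum w_i^2\phi_i\otimes\phi_i$ by a projection. Here the weights $w_i$ come from the earlier halvings, are independent of the data, and have $\E w_i^2=2^l$. Compression does not increase any eigenvalue. Moreover, $\tau_k(\mathcal C')$ is at most the trace of $\mathcal C'$ on the complement of the first $k$ eigenvectors of $\Sigma$. Hence, throughout the stage,
$$\E\tau_k(\mathcal C)\le\bar\tau:=2^lNk^{1-a},\qquad\E\tr\mathcal C\le2^lN.$$
Also $\tr(\mathcal C^2)\ge\{\tr\mathcal C-\tau_k(\mathcal C)\}^2/k\ge\tr\mathcal C\,\{\tr\mathcal C-2\tau_k(\mathcal C)\}/k$. By \eqref{pivot}, the value of $\E\tr\mathcal C-2\bar\tau$ after a pivot is at most $1-1/k$ times its value before. Let $Y_l$ and $s_l$ be the values of $\tr\mathcal C$ and $s$ after the first $\lceil ak\log k\rceil$ pivots. It follows that
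$$\E Y_l\le3\bar\tau\le3N(\log N)^{-3/2}k_l^{1/2}.$$
Pivots do not increase $\|s\|^2$, and the halving of stage $l'$ increases its mean by at most $\E Y_{l'}$. Summing the geometric series,
$$\E\|s_l\|^2\le N^2\theta+N+\sum_{l'<l}\E Y_{l'}\le N^2\theta+C_aN(\log N)^{-3/2}k_l^{1/2}.$$

Over the next $k$ pivots, the expected decreases in \eqref{pivot} sum to at most $Y_l$ and $\|s_l\|^2$, and $\tr\mathcal C\le Y_l$ throughout. Because the halving occurs at a uniformly chosen one of these times, $\E(Z_l^2\mid Y_l,s_l)\le(4Y_l\|s_l\|^2+2Y_l^2)/k$. Therefore
$$\E|Z_l|\le2k_l^{-1/2}\big\{(\E Y_l\,\E\|s_l\|^2)^{1/2}+\E Y_l\big\}\le C_a(\log N)^{-3/2}(N+N^{3/2}\theta^{1/2}).$$
Summing over the $O(\log N)$ stages proves (i).

(ii) Multiply the observations in the proof of Theorem \ref{thm:low}(i) by $(2d+1)^{(1-a)/2}$. Then $\Sigma$ has rank at most $2d+1$ and trace at most $(2d+1)^{1-a}$, so Condition \ref{C2} holds. The undetectable value of $\theta$ becomes $(2d+1)^{1-a}\delta_Q$, which has order $Q^{-(2a+1)/4}(\log Q)^{-a}$. It must be smaller than $A/N$, which gives the second term of the maximum.

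For the first term, take $h(x,y)=xy$ with $X_i=\pm1$ of mean $0$ or $(A/N)^{1/2}$. The Kullback--Leibler divergence of $2Q$ observations under the alternative from their null law is at most $2QA/N$. Pinsker's inequality then forces $Q\ge cN/A$. \qed

\subsection{Proofs of Theorems \ref{thm:lim} and \ref{thm:boot}}

Markov's inequality gives $\hat\kappa=O_p(1)$, and \eqref{Vcirc} controls $V^\circ$. By \eqref{condvar} and the conditional Chebyshev inequality, $T_{N,L}-U_N$ is $O_p\{(LN)^{-1/2}\}$ in case (i) of Theorem \ref{thm:lim}, and $O_p(L^{-1/2}N^{-1})$ in cases (ii) and (iii). The stated limits are the classical limits of $U_N$ for a square-integrable kernel (Serfling, 1980, Section 5.5). They apply because $\E h^2(X_1,X_2)\le\kappa^2$.

We turn to Theorem \ref{thm:boot}. If $\phi(X)$ is symmetric, the original vectors and their $B$ signed copies are exchangeable. So are the $B+1$ statistics, which gives (i).

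For bounded $h$, \eqref{varU} and \eqref{mse} give $\Var(T_{N,L})\le52\theta/N+76/N^2$. For each $b$, the vectors $e_i^b\phi_i$ are independent and identically distributed with mean zero. Hence $T^{*b}$ has mean zero and variance at most $76/N^2$. The test rejects unless $T_{N,L}\le\theta/2$ or some $T^{*b}\ge\theta/2$, and Chebyshev's inequality gives (ii).

Part (iii) is Theorem \ref{thm:lim}(iii) applied to each coordinate. \qed

\section{Distributed distance covariance}

The distance covariance is the application considered by Chen and Peng (2018). Its kernel has degree four, but it reduces to Theorem \ref{thm:var}. Let $(Y_i,Z_i)$ be an independent sample of pairs of Euclidean vectors, and let $\mathcal V_N^2$ be the empirical distance covariance of Sz\'ekely et al. (2007).

\begin{corollary}
Suppose $\E\{(1+\|Y_1\|)(1+\|Z_1\|)\}<\infty$. Under any budget of distance evaluations of larger order than $N^{4/3}$, one can compute $\hat V$ with
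$$\hat V-\mathcal V_N^2=o_p(N^{-1}+N^{-1/2}\mathcal V_N).$$
In particular, $N\hat V$ and $N\mathcal V_N^2$ have the same limit distribution under independence.
\end{corollary}

\begin{proof}
The kernel $\|y\|+\|y'\|-\|y-y'\|$ is positive semidefinite. Let $y_i$ and $z_i$ be the feature vectors of $Y_i$ and $Z_i$ for this kernel, centered at their sample means. Then $\mathcal V_N^2=\|\hat C\|^2$ with $\hat C=N^{-1}\sum y_i\otimes z_i$ (Sejdinovic et al., 2013).

For each $i$, let $p_i$ and $p_i'$ be the means of $g$ uniform draws from $\{y_j\}$ and from $\{z_j\}$, with all draws independent. Put $f_i=(y_i-p_i)\otimes(z_i-p_i')$. The sample means cancel in these differences, so $\ip{f_i}{f_j}$ costs $O(g^2)$ distances. Given the data, the $f_i$ are independent with means $y_i\otimes z_i$. With $v_Y=N^{-1}\sum\|y_i\|^2$ and $v_Z=N^{-1}\sum\|z_i\|^2$,
$$\E^*\|f_i\|^2=(\|y_i\|^2+v_Y/g)(\|z_i\|^2+v_Z/g),\qquad\E^*\|\bar f-\hat C\|^2\le3v_Yv_Z/(gN).$$
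The moment condition gives $N^{-1}\sum\|f_i\|^2=O_p(1)$ and $\|\bar f-\hat C\|=O_p\{(gN)^{-1/2}\}$.

Let $\hat V$ be given by \eqref{def} for the vectors $f_i$. By \eqref{condvar}, $\hat V-\|\bar f\|^2=O_p\{L^{-1/2}(N^{-1}+N^{-1/2}\|\bar f\|)\}$. The cost is $O(g^2L^{2/3}N^{4/3})$, so $g$ and $L$ can both diverge within the budget. This proves the first claim. The second follows because $N\mathcal V_N^2$ converges in distribution under independence (Sz\'ekely et al., 2007).
\end{proof}

\end{document}
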